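# Sliding-Block Decodable Encoders at the Capacity of Constrained Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which constrained systems $S$ of capacity exactly $\log n$ admit a finite-state encoder of $n$-ary data with a sliding-block decoder. An irreducible system admits one if and only if a finite family of sets of states has a complementation property and an explicit linear system is solvable over $\mathbb Z[1/n]$. Hence the existence of a sliding-block decodable encoder, with no bound on its window, is decidable for every constrained system and every rate. We show that this problem can be solved in exponential time and is PSPACE-hard. We also give a constraint that has such an encoder at rate $2:2$ but none at rate $1:1$.

## I. Introduction

An encoder for an input-constrained channel converts arbitrary $n$-ary data into sequences of a constrained system $S$, i.e., label sequences of a finite graph. A sliding-block decoder recovers each data symbol from a fixed window of channel symbols without knowing the encoder state, so a channel error corrupts only a bounded number of data symbols. An encoder can exist only if $\mathrm{cap}(S)\ge\log n$. Adler, Coppersmith, and Hassner [1] showed that this inequality suffices for a sliding-block decodable encoder when $S$ is of finite type. Extending Marcus [2], Karabed and Marcus [3] showed that it suffices whenever it is strict or $S$ is almost of finite type (AFT). But they also gave a system that has no such encoder at capacity.

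Ashley, Marcus, and Roth [4] showed that existence is decidable when the decoding window is prescribed. This gives a search over windows, which does not stop if there is no encoder. The hardness results of [5] and the window tests of [6] concern a given encoder. In symbolic dynamics, necessary conditions for factor maps of sofic shifts were found by Boyle [7] and by Trow and Williams [8], and the factor problem for sofic shifts is discussed in [9]. To our knowledge, neither a characterization nor a decision procedure has been known for the case left by [3].

In this paper, we give both. There are exactly two obstructions, one combinatorial and one arithmetic. When both are absent, we construct a decoder from finitely many code tables that are shared by all states.

In Section II, we show some simple examples and state the existence theorem. Its necessity part is proved in Section III, and the construction is given in Section IV. Finally, we verify the examples and treat the computational complexity in Section V.

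## II. Encoders at capacity

### A. Examples of constraints

Let $n\ge2$ and $[n]=\{0,\dots,n-1\}$. Graphs are finite, with edges labeled by an alphabet $\Sigma$. A graph is *deterministic* if the edges leaving each state have distinct labels.

**Definition 1 (Encoders [10]).**

- (A) An $(S,n)$-encoder is a graph whose paths have labels in $S$, and in which every state has $n$ outgoing edges, tagged by the distinct elements of $[n]$. Distinct paths with the same endpoints must have distinct labels.
- (B) It is *sliding-block decodable* if, for some $m,m'\ge0$, the label of every path $e_{-m}\cdots e_{m'}$ determines the tag of $e_0$.

For irreducible graphs, the last requirement of (A) follows from (B). An encoder of rate $p:q$ for $k$-ary data is an $(S^q,k^p)$-encoder, where $S^q$ is $S$ read in blocks of length $q$.

We first consider a simple family of constraints.

**Definition 2 (Loop graphs).** Let $Q$ be a finite set. Give each nonempty $T\subseteq Q$ an integer $d_T\ge0$ such that every $r_I=\sum_{T\ni I}d_T/(n-1)$, $I\in Q$, is a positive integer. Choose $k$ with $n^{k+1}\ge\sum_{I\in Q}r_I$. The states are the elements of $Q$ and $J_0,\dots,J_k$.

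- (A) Every state of $Q$ has a loop labeled $o$.
- (B) For each $T$ there are $d_T$ exit letters. Each labels an edge to $J_0$ from every state of $T$.
- (C) There is one edge $J_i\to J_{i+1}$ for $i<k$, one edge from $J_k$ to each state of $Q$, and $n^{k+1}-\sum_{I\in Q}r_I$ edges $J_k\to J_0$. Each has a *private* label, used on no other edge.

With $r_{J_i}=n^i$, the vector $r$ is an eigenvector of the adjacency matrix for the eigenvalue $n$. Hence the capacity is $\log n$. The following answers are proved in Section V.

| Example | $n$ | $Q$ | Nonzero $d_T$ | Sliding-block decodable encoder |
|---|---|---|---|---|
| 1 | 2 | $\{1,2\}$ | $d_{\{1,2\}}=d_{\{2\}}=1$ | none |
| 2 | 2 | $\{1,2,3,4\}$ | 1 for every pair | exists, although $S$ is not AFT |
| 3 | 3 | $\{1,2,3,4\}$ | 2 for pairs containing 4, and 1 for other pairs | none |

Informally, a decoder that has seen a long run of $o$ must treat an exit letter in the same way for all states of $T$. From the states of $Q\setminus T$, the same data must come from other exits. This is impossible in Example 1. In Example 3, complementary pairs must occupy equal parts of the data space, up to a finite ternary fraction. But their shares differ by $\sum_{j\ge1}3^{-j}=1/2$.

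### B. Types and splits

Until Section V, $S$ is presented by an irreducible deterministic graph $G$ with state set $V$, whose adjacency matrix $A_G$ has spectral radius $n$. Let $r$ be the positive integer vector with $A_Gr=nr$ whose entries have greatest common divisor 1.

We write $Iw$ for the state reached from $I$ by the word $w$, if it exists. For $T\subseteq V$, put $Tw=\{Iw:I\in T\}$ and $w^{-1}T=\{I:Iw\in T\}$. For a finite or right-infinite word $z$, let $\mathrm{dom}(z)$ be the set of states from which $z$ can be read. Let $F(I)$ be the set of right-infinite words readable from $I$.

A word $w$ is *synchronizing* if $|Vw|=1$, and *ambiguous* if $|Vw|\ge2$. We assume that $G$ has a synchronizing word. Every irreducible system has such a presentation, namely its Shannon cover [10]. A nonempty word $e$ is *idempotent* if $e$ and $ee$ induce the same partial map on $V$. Every nonempty word has an idempotent power, and an idempotent $e$ fixes each state of $Ve$.

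**Definition 3 (Types and splits).**

- (A) A *type* is a nonempty set $\mathrm{dom}(z)$ with $z$ right-infinite. The set of types is $\mathcal D$.
- (B) A type is *terminal* if it equals $\mathrm{dom}(w)$ for a synchronizing word $w$.
- (C) A *split* $P$ is a partition of a type $T(P)$ into at least two types. The set of splits is $\mathcal P$.

If $T$ is a type (resp. a terminal type), then $w^{-1}T$ is a type (resp. a terminal type) or is empty. If $w$ is synchronizing, then $\mathrm{dom}(w)$ is a type and $w^{-1}T$ is $\mathrm{dom}(w)$ or empty.

**Lemma 1.**

- (a) Every sufficiently long word has the form $xev$ with $e$ idempotent. The types are exactly the nonempty sets $\mathrm{dom}(xe)$ with $e$ idempotent.
- (b) There is $\theta<1$ such that the number of ambiguous words of length $L$ is $O(\theta^Ln^L)$.

*Proof:* (a) Color each pair of positions by the partial map of the factor between them. By Ramsey's theorem a long word has a monochromatic triangle, which gives an idempotent factor. An infinite word $z$ has the same domain as its long prefixes, so $\mathrm{dom}(z)=\mathrm{dom}(xe)$ for a suitable prefix $xe$. Conversely, $\mathrm{dom}(xe)=\mathrm{dom}(xe^\infty)$.

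(b) Follow each edge $I\to J$ with probability $r_J/(nr_I)$. Every path of length $L$ then has probability of order $n^{-L}$. From any state, the walk reads a synchronizing word within a bounded time with probability bounded away from zero. An ambiguous word contains no synchronizing word. Q.E.D.

Let $[T]$ and $[P]$ be the unit vectors of $\mathbb R^{\mathcal D}$ and $\mathbb R^{\mathcal P}$, with $[\emptyset]=0$. Put $w^{-1}[T]=[w^{-1}T]$, and define integer matrices by

$$A[T]=\sum_{a\in\Sigma}[a^{-1}T],\qquad B[T]=\mathbf 1_T\in\mathbb R^V,\qquad \partial[P]=[T(P)]-\sum_{T\in P}[T].$$

The preimage of a split under a letter is a split or has at most one nonempty part. Hence, for a nonnegative integer matrix $\hat A$,

$$B\partial=0,\qquad BA=A_GB,\qquad A\partial=\partial\hat A. \tag{1}$$

### C. Existence theorem

**Condition 1.** For every idempotent word $e$ and every type $T$, the set $\mathrm{dom}(e)\setminus e^{-1}T$ is a disjoint union of types. The empty union is allowed.

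**Condition 2.** There are $c\in\mathbb Z[1/n]^{\mathcal D}$ and $s\in\mathbb Z[1/n]^{\mathcal P}$, with entries of any sign, such that

$$nc-Ac=\partial s,\qquad Bc=r. \tag{2}$$

**Theorem 1.** A sliding-block decodable $(S,n)$-encoder exists if and only if Conditions 1 and 2 hold.

By taking preimages, Condition 1 implies that for every word $x$,

$$\mathrm{dom}(xe)\setminus(xe)^{-1}T\ \text{ is a disjoint union of types.} \tag{3}$$

Let $X_G$ be the shift of bi-infinite paths of $G$, let $\pi$ be the label map, and let $X_S=\pi(X_G)$. A sliding block code is *right-closing* if two points that agree on a left half-line and have the same image must coincide. We use the following standard results from [11].

- (R1) A right-closing code on the path shift of an irreducible graph becomes, after a conjugacy of its domain, the label map of an irreducible deterministic graph (Proposition 5.1.11).
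- (R2) A proper subshift of an irreducible sofic shift has smaller entropy (Corollary 4.4.9).
- (R3) All irreducible deterministic presentations of a system have the same family of follower sets $F(I)$ (Section 3.3).
- (R4) Krieger's marker lemma (Lemma 10.1.8): for each $N$ there is a shift-invariant rule, depending only on $z_{t-W}\cdots z_{t+W}$ for some $W$, that declares certain times $t$ of $z\in X_S$ to be *markers*. Markers are at least $N$ apart. If $(t-N,t+N)$ contains no marker, then $z_{t-N}\cdots z_{t+N}$ has a period less than $N$.

## III. Necessity of the two conditions

### A. Closing codes

We call a sliding block code $g:X_S\to[n]^{\mathbb Z}$ *closing* if $g\circ\pi$ is right-closing. After a shift, we may assume that $g(z)_t=\gamma(z_{t-m}\cdots z_t)$, where $m\ge1$ and $\gamma$ is defined on all of $\Sigma^{m+1}$. For $w\in\Sigma^m$, let $g_w(z)\in[n]^{\mathbb N}$ be the output produced while $z$ is read after $w$.

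**Lemma 2.**

- (a) A sliding-block decodable $(S,n)$-encoder exists if and only if a closing code exists.
- (b) If $g$ is closing and $J\in Vw$, then $g_w$ maps $F(J)$ homeomorphically onto a clopen set.

*Proof:* Let $g$ be closing. By (R1), there is a conjugacy $\psi:X_E\to X_G$, with $E$ irreducible, such that $g\pi\psi$ is given by tags that are distinct at each state. The out-degrees of $E$ are at most $n$ and its spectral radius is $n$. Hence all out-degrees equal $n$. In a higher block graph of $E$, tag each block by its last edge and label it by the symbol of $\pi\psi$ that it determines. This is an encoder, decoded by a shift of $g$.

For (b), $g_w$ is continuous, and it is injective on the compact set $F(J)$ because $g$ is closing. Take a path $\xi\in X_G$ that reads $w$ into $J$ at time 0 and then reads $z\in F(J)$. For large $L$, every path of $E$ that agrees with $\psi^{-1}\xi$ up to time $L$ is mapped to a path that agrees with $\xi$ up to time 0. The tags of these paths fill a cylinder around $g_w(z)$. So the image is open.

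Conversely, take an irreducible sink component of an encoder with decoder $g$. Its labels determine its tags, so its label map is right-closing. By (R1) it can be recoded to an irreducible deterministic graph $E'$, on which the map from paths to tags is still right-closing. By (R2), $E'$ presents all of $X_S$.

Suppose that two distinct paths of $G$ agree up to time 0 and have the same image under $g\pi$. Take their common state at a time $-L$, where $L$ exceeds the window length of $g$. By (R3), some state of $E'$ has the same follower set. Enter that state by any left-infinite path, and continue with the two label sequences. This gives two distinct paths of $E'$ that agree on a left half-line and have the same tags, a contradiction. Q.E.D.

### B. Proof of necessity in Theorem 1

Let $g$ be closing. Put $Z=\bigcup_IF(I)$ and $\Omega=\Sigma^m\times[n]^{\mathbb N}$, and give $\Omega$ the product $\mu$ of counting measure and uniform measure. Define

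$$h:Z\to\Omega,\qquad h(wz)=(w;g_w(z))\quad(w\in\Sigma^m).$$

By Lemma 2, $h$ maps each $F(I)$ homeomorphically onto a clopen set $U_I$. Hence every fiber of $h$ is finite, and its points have disjoint types. We also have the following property.

$(*)$ Let $x$ be a prefix of $z\in Z$ with $\mathrm{dom}(x)=\mathrm{dom}(z)$. For all $\omega$ near $h(z)$, the types of the points of $h^{-1}(\omega)$ that begin with $x$ form a partition of $\mathrm{dom}(z)$.

Indeed, these types lie in $\mathrm{dom}(x)$. For each $I\in\mathrm{dom}(z)$, the words of $F(I)$ that begin with $x$ have an open image containing $h(z)$.

We first derive Condition 1. Let $T=\mathrm{dom}(z')$. If $e^{-1}T$ is empty, then $\mathrm{dom}(e)$ is a type or is empty. Otherwise apply $(*)$ with $z=e^\infty$, $x=e$, and $\omega=h(e^jz')$ for large $j$. One part of the partition is $e^{-1}T$, and the others partition its complement in $\mathrm{dom}(e)$.

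Next we derive Condition 2. The maps $a^{-1}$, $A$, and $B$ are well defined on the group $M=\mathbb Z^{\mathcal D}/\partial\mathbb Z^{\mathcal P}$. Put

$$\varphi(\omega)=\sum_{z\in h^{-1}(\omega)}[\mathrm{dom}(z)]\in M.$$

This function is locally constant. To see this, take distinct prefixes of a common length of the points of $h^{-1}(\omega)$, long enough for $(*)$. By compactness, every point of a nearby fiber begins with one of them, and $(*)$ shows that the two sums agree in $M$. Therefore

$$\bar c=\int\varphi\,d\mu\in M\otimes\mathbb Z[1/n]$$

is well defined, and $(B\bar c)_I=\mu(U_I)$.

For a letter $b$, write $wb=aw'$ with $a\in\Sigma$. Deleting the first letter of each point in a fiber gives

$$\varphi(w;y_1y_2\cdots)=\sum_{b:\,\gamma(wb)=y_1}a^{-1}\varphi(w';y_2y_3\cdots).$$

By integration we obtain $n\bar c=A\bar c$.

It remains to normalize $\bar c$. We use a measure-multiplier argument of the kind in [7]. To a path of length $m$ with label $w$ and last state $J$, assign the uniform measure of $g_w(F(J))$. These numbers lie in $\mathbb Z[1/n]$. Since $g_w$ is injective, they form an eigenvector for $n$ on the irreducible graph of paths of length $m$. Hence they equal $\kappa r_J$ for a constant $\kappa>0$, and $\kappa\in\mathbb Z[1/n]$ because $\gcd r=1$.

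If $x$ is readable from $I$ and $|x|\ge m$, then the words of $F(I)$ that begin with $x$ have an image of measure $n^{m-|x|}\kappa r_{Ix}$. So every clopen subset of $U_I$ has measure in $\kappa\mathbb Z[1/n]$. But $U_I$ contains a cylinder, whose measure is a power of $1/n$. Thus $\kappa$ is a unit of $\mathbb Z[1/n]$. Since $\mu(U_I)=\kappa n^mr_I$, any representative $c$ of $\bar c/(\kappa n^m)$ satisfies (2) for some $s$. Q.E.D.

## IV. Construction of encoders based on code tables

In this section, we assume Conditions 1 and 2 and construct a closing code. As in state splitting [1] and in Franaszek's bounded-delay codes [12], each state receives a number of cells proportional to its eigenvector component. Here a cell is shared by all states of a type. The tables are applied from right to left, as in asymmetric numeral systems [13].

### A. Positive solutions

Put $H=2|\mathcal D|+1$.

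**Lemma 3.** There are $k\ge0$ and integer vectors $c,s$, with all entries at least $H$, such that $nc-Ac=\partial s$ and $Bc=n^kr$.

*Proof:* The span of the terminal types is invariant under $A$, and $A$ is irreducible on it. Indeed, let $w$ be synchronizing and let $x$ lead from $Vw$ into a given type $T$. Then $(wx)^{-1}T=\mathrm{dom}(w)$.

Let $\nu$ be the Perron vector of this restriction, extended by zero. By (1), $B\nu$ is a nonzero nonnegative eigenvector of $A_G$. Hence $A\nu=n\nu$, and we may assume that $B\nu=r$.

If $Bf=0$, then $w^{-1}f=0$ for every synchronizing $w$. By Lemma 1(b), $n^{-i}A^if$ then decays exponentially. So, for every real $s$,

$$c(s)=\nu+\sum_{i\ge0}n^{-i-1}A^i\partial s$$

gives a real solution of (2).

Every nonterminal type $T$ has a split. To see this, write $T=\mathrm{dom}(xe)$ and take a synchronizing word $w$ readable from some state of $Vxe$. The terminal type $\mathrm{dom}(xew)$ is a proper subset of $T$, and (3) completes it to a split.

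Now take $s_P=\varepsilon^{|T(P)|}$ with small $\varepsilon>0$. For nonterminal $T$ we have $(\partial s)_T\ge\varepsilon^{|T|}-O(\varepsilon^{|T|+1})>0$. The nonterminal coordinates of $A^i\partial s$ are nonnegative combinations of those of $\partial s$. Hence $c(s)$ is positive on nonterminal types. On terminal types it is close to $\nu$, and so it is positive there too.

Thus (2) has a strictly positive real solution. The homogeneous system has a basis of integer solutions, and $\mathbb Z[1/n]$ is dense in $\mathbb R$. By Condition 2, the solutions over $\mathbb Z[1/n]$ are therefore dense among the real solutions. Take a strictly positive one and multiply it by a large power $n^k$. Q.E.D.

### B. Code tables

Fix $c,s,k$ from Lemma 3. Let $K$ be a set of *cells* with $c_T$ cells of each type $T$, and let $\lambda(\alpha)$ be the type of the cell $\alpha$. A state $I$ belongs to the types of exactly $\rho(I)=n^kr_I$ cells.

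**Definition 4 (Code tables).**

- (A) A *piece* of length $L$ is a pair $(w,\beta)\in\Sigma^L\times K$ with $w^{-1}\lambda(\beta)\ne\emptyset$. This set is the type of the piece.
- (B) A *table* of length $L$ maps the pieces of length $L$ to $K\times[n]^L$.
- (C) A table is *valid at $I$* if it maps the pieces whose types contain $I$ injectively into $\{(\alpha,y):I\in\lambda(\alpha)\}$. It is *valid* if it is valid at every state.

**Lemma 4.** Suppose that at most $Hn^{L-1}$ distinct pieces of length $L$ are assigned to distinct pairs $(\alpha,y)$. Suppose that the type of each such piece is contained in $\lambda(\alpha)$, and that its complement in $\lambda(\alpha)$ is a disjoint union of types. Then the assignment extends to a valid table.

*Proof:* Regard each pair $(\alpha,y)$ as a *slot* of type $\lambda(\alpha)$. The slots and the pieces are counted, type by type, by $n^Lc$ and $A^Lc$, respectively. By (1),

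$$n^Lc-A^Lc=\partial s',\qquad s'=\sum_{i=0}^{L-1}n^{L-1-i}\hat A^is.$$

Every entry of $s'$ is at least $Hn^{L-1}$.

To *apply* a split to a slot means to replace it by one slot for each part, all belonging to the same pair $(\alpha,y)$. For each assigned piece, apply a split if necessary to obtain a slot of exactly its type, and remove that piece and that slot. Each split is used at most $Hn^{L-1}$ times. Hence the counts $f$ of remaining slots and $f'$ of remaining pieces satisfy $f-f'=\partial s''$ for an integer vector $s''\ge0$.

If $s''\ne0$, choose $P$ in its support with $|T(P)|$ maximal. Then $T(P)$ is not a part of any split in the support, so $f_{T(P)}\ge1$. Apply $P$ to such a slot and decrease $s''_P$ by one.

Eventually $f=f'$, and we match pieces with slots of the same type. The slots of one pair $(\alpha,y)$ have disjoint types inside $\lambda(\alpha)$, so the resulting table is valid. Q.E.D.

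In particular, valid tables of every length exist. To obtain a finite window, we need tables that forget the cell from which they start.

### C. A reset table

**Lemma 5.** For some $N\ge2$ there is a valid table $\Phi(w,\beta)=(\alpha,y)$ of length $N$ in which $\alpha$ depends only on $w$.

*Proof:* We treat the ambiguous words first. Take $L$ large. Write each ambiguous word of length $L$ as $w=xev$ with $e$ idempotent, and choose a cell $\alpha(w)$ of type $\mathrm{dom}(xe)$. By Lemma 1(b), these words have at most $n^{L-1}$ pieces in total. Assign the pieces $(w,\beta)$ to distinct pairs $(\alpha(w),y)$. By (3) and Lemma 4, this extends to a valid table $\Phi'$.

Next we treat a known state $J$. We claim that, for all large multiples $L'$ of the period $\delta$ of $G$, the words $v\in\Sigma^{L'}$ readable from $J$ can be partitioned into $\rho(J)$ classes, each satisfying

$$\sum_{v\text{ in the class}}\rho(Jv)=n^{L'}. \tag{4}$$

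This is a rounding argument familiar from eventual factor theorems [14]. Let $C$ be the cyclic class of $J$, and let $N_I$ be the number of these words that lead to $I\in C$. Then $N_I\to\infty$ as $L'\to\infty$, and $\sum_IN_I\rho(I)=n^{L'}\rho(J)$.

Put $\eta=\gcd\{\rho(I):I\in C\}$. For every state $I'$ there is $j<\delta$ such that $n^j\rho(I')$ is a sum of values of $\rho$ on $C$. Hence $\eta$ divides $n^{k+\delta}$. For large $L'$, the number

$$n^{L'}-\sum_{I\in C}\lfloor N_I/\rho(J)\rfloor\rho(I)$$

is therefore a bounded multiple of $\eta$. So it equals $\sum_Ib_I\rho(I)$ for integers $b_I$ bounded independently of $L'$. Put $\lfloor N_I/\rho(J)\rfloor+b_I$ words leading to $I$ into each class but the last, and put the rest into the last class. For large $L'$ all these numbers are nonnegative, which proves the claim.

Associate the classes with the $\rho(J)$ cells $\alpha$ whose types contain $J$. By (4), the pieces $(v,\beta)$ with $v$ in the class of $\alpha$ and $Jv\in\lambda(\beta)$ can be mapped bijectively onto $\{\alpha\}\times[n]^{L'}$. This gives a table $\Phi_J$, valid at $J$, whose output cell on these pieces depends only on $v$.

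Finally, let $N=L+L'$ and consider a piece $(wv,\beta)$ with $|w|=L$. If $Vw=\{J\}$, compute $(\beta',y')=\Phi_J(v,\beta)$. If $w$ is ambiguous, compute $(\beta',y')$ by a fixed valid table of length $L'$. Then compute $(\alpha,y)=\Phi'(w,\beta')$ and put $\Phi(wv,\beta)=(\alpha,yy')$.

Among the pieces whose types contain $I$, the pair $(\alpha,y)$ determines $(w,\beta')$. Validity at $Iw$ then determines $(v,\beta)$. Thus $\Phi$ is valid. If $w$ is ambiguous, then $\alpha=\alpha(w)$. Otherwise $\beta'$, and hence $\alpha$, depends only on $wv$. Q.E.D.

### D. Tables for periodic sequences

A sequence of period less than $N$ has no shift-invariant placement of disjoint reset tables, so we treat such sequences separately.

Let $u=a_1\cdots a_p$, and let $e$ be an idempotent power of $u$ with $\mathrm{dom}(e)\ne\emptyset$. Put $Q_0=Ve$ and $Q_i=Q_0a_1\cdots a_i$. The word $u$ permutes $Q_0$. Hence $Q_p=Q_0$, and $a_i$ maps $Q_{i-1}$ bijectively onto $Q_i$. Let $K_0$ be the set of cells whose types meet $Q_0$.

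Suppose that $\Phi_1,\dots,\Phi_p$ are tables of length one, with $\Phi_i$ valid at all states of $Q_{i-1}$. Applying $\Phi_p(a_p,\cdot),\dots,\Phi_1(a_1,\cdot)$ in this order, and keeping only the cells, defines a map $R:K_0\to K_0$.

**Lemma 6.** The tables can be chosen so that $R^{|K|}$ is constant.

*Proof:* Put $D_i=\mathrm{dom}(a_{i+1}\cdots a_pe^\infty)$. Then $D_0=D_p=\mathrm{dom}(e)$ and $D_{i-1}=a_i^{-1}D_i$. Let $T_1,\dots,T_\ell$ be the types of the form $e^{-1}T$ with $T\in\mathcal D$. Each of them meets $Q_0$.

For $0\le i<p$, choose distinct cells $\alpha^i_0,\dots,\alpha^i_\ell$ of type $D_i$. Choose cells $\beta_1,\dots,\beta_\ell$ of types $T_1,\dots,T_\ell$, different from all $\alpha^0_j$. Prescribe

$$\Phi_i(a_i,\alpha^i_j)=(\alpha^{i-1}_j,0)\qquad(1\le i<p,\ 0\le j\le\ell),$$

and, for $1\le j\le\ell$,

$$\Phi_p(a_p,\alpha^0_0)=(\alpha^{p-1}_0,1),\qquad \Phi_p(a_p,\alpha^0_j)=(\alpha^{p-1}_{j-1},0),\qquad \Phi_p(a_p,\beta_j)=(\alpha^{p-1}_j,1).$$

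Each table has at most $2\ell+1\le H$ prescribed values. By (3) and Lemma 4, all of them extend to valid tables. The map $R$ fixes $\alpha^0_0$, and every $\beta_j$ lies in the *basin* of $\alpha_0^0$, i.e., reaches it under iteration.

Call two cells equivalent if their types have the same intersection with $Q_0$. Since $T\cap Q_0=e^{-1}T\cap Q_0$, every cell of $K_0$ is equivalent to some $\beta_j$. Exchanging the values $\Phi_p(a_p,\cdot)$ of two equivalent cells preserves validity on $Q_{p-1}$, and it exchanges their images under $R$.

Suppose that $R$ has another cycle. Take $\beta$ on that cycle, and make the exchange with an equivalent $\beta_j$. The old route from $R(\beta_j)$ to $\alpha_0^0$ avoids both exchanged cells, so $\beta$ now reaches $\alpha_0^0$. The cell $\beta_j$ now runs along the old cycle to $\beta$, so it also reaches $\alpha_0^0$. Hence $\alpha_0^0$ stays fixed and its basin grows strictly. After finitely many exchanges the basin is $K_0$. Q.E.D.

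### E. Proof of sufficiency in Theorem 1

Take $N$ from Lemma 5 and the markers from (R4). Choose one representative $u$ from each rotation class of primitive words of length less than $N$, together with an idempotent power $e_u$ of length at least $2N$. Keep those with $\mathrm{dom}(e_u)\ne\emptyset$, and let $\Phi_i^u$ be their tables from Lemma 6.

**Procedure 1 (Decoding of $z\in X_S$).**

- (a) For each marker $t$, make the times $t+W+1,\dots,t+W+N$ a block, and give it the reset table.
- (b) Make every other time a block of length one. If the preceding symbols end with $e_ua_1\cdots a_{i-1}$, where $u=a_1\cdots a_p$ and $1\le i\le p$, give it the table $\Phi_i^u$. Otherwise give it a fixed valid table.
- (c) Process the blocks from right to left. For a block $t+1,\dots,t'$ with table $\Phi$, put
$$(\alpha_t,\ y_{t+1}\cdots y_{t'})=\Phi(z_{t+1}\cdots z_{t'},\ \alpha_{t'}). \tag{5}$$

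The reset blocks are disjoint by (R4). The pair $(u,i)$ in (b) is unique by the Fine–Wilf theorem, which says that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Thus the start of each block and its table are determined by a bounded number of preceding symbols.

Let $(I_t)$ be the states of any path with label $z$. Each table is valid at the state in which the path enters its block, because in (b) that state lies in $Q_{i-1}$. Hence, if (5) is started at a boundary $t'$ with any cell whose type contains $I_{t'}$, then it is defined at all earlier boundaries and keeps $I_t\in\lambda(\alpha_t)$.

We now show that the starting cell is forgotten. Consider a long interval that contains no complete reset block. Apart from margins of bounded length, it meets no reset block and contains no marker. By (R4) and the Fine–Wilf theorem, it has a single period less than $N$ there. If it is long enough, it contains a factor $e_uu^{|K|}$ whose last $|K|$ copies of $u$ carry the tables $\Phi^u_i$.

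Therefore, for some constant $W'$, every interval of length $W'$ contains a reset block or such a run. By Lemmas 5 and 6, the cell at the left end of that block or run depends only on the labels. So $\alpha_t$ is the same for all starting boundaries $t'\ge t+W'$, all paths, and all admissible starting cells. It is a function of a bounded window of $z$. Consequently (5) defines a sliding block code $g(z)=y$.

Finally, suppose that two paths agree on a left half-line and have the same output $y$. Far enough to the left they have a common boundary $t$ with the same cell $\alpha_t$. Their next blocks have the same table, which is valid at the common state $I_t$. The two pieces in (5) both contain $I_t$ in their types and have the same image. Hence they are equal. Since $G$ is deterministic, the paths agree up to the next boundary, and their cells agree there too. By induction the paths coincide.

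Thus $g$ is closing, and Lemma 2 gives the encoder. Q.E.D.

**Remark 1.** Theorem 1 contains the AFT case of [3]. The Shannon cover of an AFT system is also left-closing [10], so no word merges two states of $Ve$ when $e$ is idempotent. For $I\in Ve$, take a synchronizing word $v$ readable from $I$. Then $e^{-1}\{I\}=\mathrm{dom}(ev)$ is a type, which gives Condition 1. For long $w$, no word merges two states of $Vw$, and every nonempty $w^{-1}\{J\}$ is a type. Hence, for large $L$, the vector $c=n^{-L}\sum_{|w|=L}\sum_Jr_J[w^{-1}\{J\}]$ satisfies (2) with $s=0$.

## V. Examples and computational complexity

### A. Loop graphs

In a loop graph every letter except $o$ is synchronizing. The types are $Q$, the sets $T$ with $d_T>0$, and the singletons $\{J_i\}$. Hence Condition 1 says that $Q\setminus T$ is a disjoint union of types whenever $d_T>0$.

In (2), the equation $Bc=r$ forces $c_{\{J_i\}}=n^i$. The equations for the types $T\subseteq Q$ become $(n-1)c_T-d_T=(\partial s)_T$, and these imply the remaining equations by (1). Put $d=\sum_Td_T[T]$. Since $n\equiv1\pmod{n-1}$, Condition 2 is equivalent to

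$$d\equiv\partial s\pmod{n-1}\quad\text{for some integer vector }s. \tag{6}$$

In Example 1, $\{1\}$ is not a type, so Condition 1 fails.

In Example 2, Condition 1 holds and (6) is vacuous. The system is not AFT, since $G$ is its Shannon cover and two paths labeled $\cdots ooo$ merge at an exit letter.

In Example 3, Condition 1 holds. But the functional $c_{\{1,4\}}-c_{\{2,3\}}$ vanishes on the image of $\partial$ and equals 1 on $d$. So (6) fails.

**Example 4.** Let $n=3$, and let $Q$ be the set of the 15 perfect matchings of the complete graph on $\{1,\dots,6\}$. Let $T_{ij}$ be the set of the three matchings that contain the edge $ij$. Put

$$f=\sum_{i<j\le3}[T_{ij}]-\sum_{4\le i<j}[T_{ij}],\qquad d=2\sum_{i<j}[T_{ij}]+f.$$

Every matching has equally many edges inside $\{1,2,3\}$ and inside $\{4,5,6\}$. Hence $Bf=0$ and $r_I=3$ on $Q$.

A split consists of five pairwise intersecting edges. So the splits are the six stars $P_i=\{T_{ij}:j\ne i\}$, and Condition 1 holds. The sum of the coordinates $T_{12},T_{14},T_{24}$ is even on every $\partial[P_i]$, but it equals 7 on $d$. Therefore no sliding-block decodable $(S,3)$-encoder exists.

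Now consider $S^2$. The square of $G$ is irreducible and has the same types and the same idempotent maps, while $A$ is replaced by $A^2$. For $c=\sum_{i<j}[T_{ij}]+\sum_i3^i[\{J_i\}]$ we have $Bc=r$, $3c-Ac=-f$, and $Af=f$. Thus

$$9c-A^2c=-4f=2\sum_{i\le3}\partial[P_i]-2\sum_{i\ge4}\partial[P_i].$$

Hence a sliding-block decodable $(S^2,9)$-encoder exists. This constraint admits ternary data at rate $2:2$ but not at rate $1:1$.

### B. Decision problem

**Theorem 2.** Given $n\ge2$ and any deterministic graph with $v$ states that presents $S$, the existence of a sliding-block decodable $(S,n)$-encoder can be decided in time $2^{O(v\log v)}$ times a polynomial in the input length. The problem is PSPACE-hard, even for irreducible graphs in which every out-degree equals $n$.

*Proof:* A sink component of an encoder presents an irreducible subsystem of $S$. Such a subsystem is contained in the system of one irreducible component of the given graph [10, Ch. 2]. So it suffices to test each component.

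The answer for a component is negative if its capacity is below $\log n$, and it is positive by [3] if its capacity is above $\log n$. In the case of equality, we pass to the Shannon cover and use Theorem 1. There are at most $(v+1)^v$ partial maps and at most $(v+1)^v$ splits. By Lemma 1(a), we can list the types and test Condition 1 within the stated time. Condition 2 is decided from the Smith normal form of (2), which is computable in time polynomial in the size of the system [15].

For hardness, we reduce from the PSPACE-complete problem of deciding whether given deterministic finite automata accept a common word [16].

We first bound the length of common runs. Choose $b$ such that $2^b$ exceeds the product of their numbers of states. Replace each letter $a$ by copies $(a,1),\dots,(a,b)$ that act like $a$. Add $b$ partial automata with states $0,1$, both accepting, and initial state 0. On $(a,i)$, the $j$-th of them stays if $i<j$, can only move $0\to1$ if $i=j$, and can only move $1\to0$ if $i>j$.

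Together these form a binary counter, which increases with each letter and permits $2^b-1$ letters. The existence of a common accepted word is unchanged. Let $q_1,\dots,q_\ell$, $\ell\ge2$, be the initial states of all the automata.

Form their disjoint union, add states $*$ and $J$, and put $Q=\{*,q_1,\dots,q_\ell\}$. Add the following edges.

- A loop labeled $o$ at each state of $Q$.
- An edge labeled $\#$ from each accepting state to $J$.
- Edges with private labels from $J$ to every state, and from every automaton state to $J$.
- Edges for $n-1$ *shared* letters. Each labels an edge from $*$ to $J$ and an edge from one $q_i$ to $J$. They are distributed as evenly as possible among the $q_i$.

For a large enough $n$ of polynomial size, every $q_i$ has a shared letter and no out-degree exceeds $n$. The state $*$ has out-degree exactly $n$. Add privately labeled edges to $J$ until all other states do too. The graph is irreducible and deterministic, and it has synchronizing letters.

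Every singleton except $\{*\}$ is a type. The types containing $*$ are $Q$ and the pairs $\{*,q_i\}$. Modulo splits, $\mathbb Z^{\mathcal D}$ is therefore generated by the singleton types and $\{*,q_1\}$. Their images under $B$ form a basis of $\mathbb Z^V$. So $B$ is onto and has kernel $\partial\mathbb Z^{\mathcal P}$, and Condition 2 holds by (1).

Condition 1 is immediate if $*\notin\mathrm{dom}(e)$ or if $e$ is synchronizing. The only remaining idempotents are the powers of $o$. For them, $Q\setminus T$ is a disjoint union of types unless it equals $\{*\}$. Thus Condition 1 fails exactly when some infinite word can be read from all $q_i$ but not from $*$.

Such a word must contain $\#$, because of the counter. Its part before the first $\#$, with the letters $o$ deleted, is accepted by all the automata. Conversely, a common accepted word followed by $\#$ extends to such an infinite word. Hence the encoder exists if and only if there is no common accepted word. Since PSPACE is closed under complement, the proof is complete. Q.E.D.

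Applying Theorem 2 to the $q$-th power of a presentation decides existence at any given rate $p:q$.

## VI. Conclusion

In this paper, we characterized the constrained systems that admit a sliding-block decodable encoder at capacity, and we showed that existence is decidable for every system and rate. We also showed that the problem is PSPACE-hard, and that its answer can depend on the block length at a fixed rate.

Three problems remain open: to close the gap between PSPACE and exponential time, to find the worst-case size of the smallest decoding window, and to characterize the sofic shifts of entropy $\log n$ that factor onto the full $n$-shift by a code that need not be closing.
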